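\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}[section]
\floatname{algorithm}{Algorithm}

\newcommand{\Pair}[2]{\ensuremath{\langle#1,#2\rangle}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}

\title{Fully dynamic recognition of proper circular-arc graphs\\ under unrestricted updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known fully dynamic algorithms for proper circular-arc (PCA) and proper interval (PIG) graphs process an edge in $O(\log n)$ time, but only for as long as the graph stays in the class. We remove this hypothesis and keep the time per edge. Our algorithm maintains an arbitrary graph on at most $n$ vertices, and spends $O(\log n)$ expected time on each inserted or removed edge, without amortization. After every update it tells whether the graph is PCA and whether it is PIG, and it provides a representation when there is one. The algorithm is randomized, and its answers are correct with high probability. The time bound is optimal: $\Omega(\log n)$ time is necessary in the cell-probe model, even if the graph never leaves the class.

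\vspace*{3mm} {\bf Keywords:} dynamic recognition, proper circular-arc graphs, proper interval graphs, round orderings, randomized data structures.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the \emph{fully dynamic recognition problem} for a class $\mathcal{C}$, a graph $G$ undergoes insertions and removals of edges and vertices, and after each of them we have to tell whether $G \in \mathcal{C}$. The problem has two versions. In the \emph{restricted} version, an update that would take $G$ out of $\mathcal{C}$ is refused, so the algorithm only ever stores members of $\mathcal{C}$. In the \emph{unrestricted} version every update is carried out. The graph may leave $\mathcal{C}$, change beyond recognition, and come back, and the algorithm has to notice the return at once.

When $\mathcal{C}$ is closed under the removal of edges, the unrestricted version reduces to the restricted one by putting the refused edges aside and retrying them later. This is how planarity is handled~\cite{EppsteinEtAl,HolmRotenberg}. The reduction is of no use for the classes studied here, which contain all the complete graphs and all the edgeless graphs.

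A graph is a \emph{proper circular-arc (PCA)} graph if it is the intersection graph of a family of arcs of a circle none of which contains another. Replacing arcs with intervals of a line gives the \emph{proper interval (PIG)} graphs. Deng, Hell and Huang~\cite{DHH} recognize both classes in linear time. Hell, Shamir and Sharan~\cite{HSS} solved the restricted problem for PIG graphs in $O(\log n)$ time per edge and $O(d+\log n)$ time per vertex of degree $d$. They also proved a lower bound of $\Omega(\log n/\log\log n)$ per edge for words of logarithmic size. Soulignac~\cite{Soulignac} obtained the same upper bounds for PCA graphs, and later~\cite{SoulignacCertifying} showed how to justify the refusal of a vertex with a forbidden induced subgraph. All these dynamic algorithms work by editing a representation of $G$, so they cannot go on when $G$ has none. We know of no earlier algorithm with polylogarithmic update time for the unrestricted problem, for either class.

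In this article we determine the randomized complexity of edge updates in both versions. We obtain:
\begin{itemize}
 \item an algorithm for the unrestricted recognition of PCA and PIG graphs in which every edge update takes $O(\log n)$ expected time (Theorem~\ref{thm:main}), and
 \item a lower bound of $\Omega(\log n)$ per edge update that holds already for the restricted problem (Theorem~\ref{thm:lower}).
\end{itemize}
The first item is the main result; the second is a short reduction from a theorem of P\v{a}tra\c{s}cu and Demaine~\cite{PatrascuDemaine}. Whenever $G$ is PCA, our algorithm also provides a representation and answers the connectivity and co-connectivity queries of~\cite{Soulignac}. The restricted algorithms retain two advantages, as Table~\ref{table:comparison} shows: they are deterministic, and they are faster on vertices of large degree.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
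 \hline
 & Hell et al.~\cite{HSS} & Soulignac~\cite{Soulignac} & This article \\ \hline
 Graphs maintained & PIG & PCA & all \\
 Edge update & $O(\log n)$ & $O(\log n)$ & $O(\log n)$ \\
 Vertex update & $O(d+\log n)$ & $O(d+\log n)$ & $O((d+1)\log n)$ \\
 Type & deterministic & deterministic & Monte Carlo \\ \hline
\end{tabular}
\caption{Fully dynamic recognition algorithms. The times in the last column are expected.}\label{table:comparison}
\end{table}

Our approach separates guessing a representation from checking it. A \emph{sorter} arranges the vertices of any graph into paths that change little with each update. If the graph happens to be PCA, then a representation can be assembled from these paths in one of $O(1)$ ways. A \emph{verifier} checks each way by certifying pairs of consecutive vertices. It may fall far behind while the graph is far from PCA. We show that it always catches up by the time the ordering becomes correct.

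Several tools are borrowed. We compare sets through random fingerprints, in the manner of Karp and Rabin~\cite{KarpRabin}, and we search among neighborhoods with the z-fast tries of Belazzougui et al.~\cite{BBPV,BBV}. Grouping sets by their first element in a random order is min-hashing~\cite{Broder}; the stability of such choices is also exploited by dynamic algorithms for independent sets and clustering~\cite{Behnezhad,Dalirrooyfard}. The study of PCA graphs through circular orderings of their neighborhoods goes back to Tucker~\cite{Tucker}, and the freedom to rearrange co-components to Huang~\cite{Huang}.

Section~\ref{sec:preliminaries} collects the properties of round orderings that we need, and Section~\ref{sec:data structure} describes the basic data structures. The sorter and the verifier are the subjects of Sections \ref{sec:sorter}~and~\ref{sec:verifier}. They are put together in Section~\ref{sec:recognition}, which also contains the lower bound. Section~\ref{sec:remarks} lists what remains open.

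\section{Preliminaries}
\label{sec:preliminaries}

The vertex set $V$ of the dynamic graph $G$ is a subset of $\{1,\ldots,n\}$, where $n$ is known in advance. We write $N[v]$ for the closed neighborhood of $v$; the \emph{non-neighbors} of $v$ are the vertices outside $N[v]$. Two vertices are \emph{twins} if they have the same closed neighborhood. A vertex with no non-neighbors is \emph{universal}, and $U$ always denotes the set of universal vertices. Note that $G - U$ has no universal vertices. An \emph{elementary update} inserts or removes an edge or an isolated vertex.

We work on a RAM with words of $\Theta(\log n)$ bits. Dictionaries are hash tables with $O(1)$ expected time per access, and all our time bounds are expected. The sequence of updates is fixed in advance, though it is revealed one update at a time.

\subsection{Orderings and staircases}

A \emph{range} of a linear or circular ordering is a set of consecutive elements, and $[u,v]$ is the range that goes forward from $u$ to $v$. Prefixes, suffixes and ranges may be empty. Concatenation is written by juxtaposition. A \emph{gap} is an unordered pair of consecutive elements. Two linear orderings of the same vertices are \emph{equivalent} if one is obtained from the other, or from its reverse, by permuting twins. A linear ordering is \emph{monotone} if every set $N[w]$, $w \in V$, meets it in a prefix or a suffix.

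A $0/1$ matrix is a \emph{staircase} if the ones of each row $x$ occupy the positions $c$ with $a_x \leq c < b_x$, where $a_x$ and $b_x$ are nondecreasing in $x$. The following facts are immediate from the definition.

\begin{observation}\label{obs:staircase}
Staircases are preserved by taking submatrices, by transposing, and by reversing both the rows and the columns. In a staircase:
\begin{enumerate}[(i)]
 \item the rows with a one in a given column form a range, which the range of any other column meets in a prefix or a suffix;
 \item if no row or column is zero, then the matrix is block diagonal, with one block for each component of the associated bipartite graph, and every block has ones in its top left and bottom right corners;
 \item if the four corners are ones, then all the entries are ones.
\end{enumerate}
\end{observation}

\subsection{Round orderings}

A circular ordering of $V$ is \emph{round} if, for every edge $uv$, at least one of $[u,v]$ and $[v,u]$ is a clique. A linear ordering is \emph{straight} if $[u,v]$ is a clique for every edge $uv$ with $u$ before $v$. These orderings are the representations that we maintain.

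\begin{theorem}[see~\cite{DHH,Roberts}]
A graph is PCA if and only if it has a round ordering, and it is PIG if and only if it has a straight ordering.
\end{theorem}

We extend a circular ordering $v_0,\ldots,v_{k-1}$ to all integer indices by $v_{i+k}=v_i$. If $G$ is not complete, let $r(i)$ be the largest $j \geq i$ such that $\{v_i,\ldots,v_j\}$ is a clique, and let $l(i)$ be the smallest $j \leq i$ such that $\{v_j,\ldots,v_i\}$ is a clique.

\begin{observation}\label{obs:round}
The functions $r$ and $l$ are nondecreasing, and $j \leq r(i)$ if and only if $l(j) \leq i$. If the ordering is round, then the non-neighbors of $v_i$ are the vertices $v_j$ with $r(i)<j<l(i)+k$.
\end{observation}

A gap $ab$ is a \emph{break} if $N[a] \cup N[b]=V$. A break $ab$ is \emph{tight} if some other gap consists of a non-neighbor of $a$ and a non-neighbor of $b$.

\begin{lemma}\label{lem:criterion}
Let $G$ have no universal vertices, and let $\sigma=v_0,\ldots,v_{k-1}$, $k \geq 3$, be a circular ordering of $V$ in which every closed neighborhood is a range. Let the non-neighbors of $v_i$ be the $v_j$ with $\alpha_i \leq j<\beta_i$, where $i<\alpha_i<\beta_i \leq i+k$. The following are equivalent: (a)~$\sigma$ is round; (b)~$\alpha$ and $\beta$ are nondecreasing; (c)~every break is tight.
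\end{lemma}

\begin{proof}
By Observation~\ref{obs:round}, (a) implies (b). If (b) holds, then $\{v_i,\ldots,v_{\alpha_i-1}\}$ and $\{v_{\beta_i},\ldots,v_{i+k}\}$ are cliques for every $i$, which gives (a).

Let $e_i=|N[v_i] \mathbin{\triangle} N[v_{i+1}]|$. Each closed neighborhood is a nonempty proper range, so each vertex is counted at exactly two gaps, and $\sum_{i=0}^{k-1} e_i=2k$. The intervals $[\alpha_i,\beta_i)$ and $[\alpha_{i+1},\beta_{i+1})$ lie in $\{i+1,\ldots,i+k\}$, where distinct indices name distinct vertices. Hence
\[ e_i \leq |\alpha_{i+1}-\alpha_i|+|\beta_{i+1}-\beta_i|. \]
Equality holds exactly when the two intervals overlap or abut, that is, when $v_iv_{i+1}$ is not a break or is a tight break. Thus (c) holds if and only if the right-hand sides add up to $2k$. Since $\alpha_k=\alpha_0+k$ and $\beta_k=\beta_0+k$, this is equivalent to (b).
\end{proof}

An ordered pair $\Pair{a}{b}$ of consecutive vertices is a \emph{drop} if $N[a] \not\subseteq N[b]$. Walk around the ordering in one direction, cutting it whenever we step from $a$ to $b$ and $\Pair{a}{b}$ is a drop. Then do the same, on a fresh copy, in the other direction. The ranges obtained form the multiset of \emph{segments}, which covers every vertex twice.

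\begin{lemma}\label{lem:segments}
Let $G$ have at least three vertices, none of them universal. In a round ordering of $G$, the nonempty sets $N[a] \setminus N[b]$, where $\Pair{a}{b}$ runs over the ordered pairs of consecutive vertices, are exactly the segments, with the same multiplicities.
\end{lemma}

\begin{proof}
By the previous proof, the intervals of non-neighbors of $v_i$ and $v_{i+1}$ overlap or abut. Therefore
\[ N[v_i] \setminus N[v_{i+1}]=\{v_j \mid l(i) \leq j<l(i+1)\}, \qquad N[v_{i+1}] \setminus N[v_i]=\{v_j \mid r(i)<j \leq r(i+1)\}. \]
By the first equality, the forward segments are the level sets of $l$. By Observation~\ref{obs:round}, the second set is $\{v_j \mid l(j)=i+1\}$. So the nonempty sets $N[v_{i+1}] \setminus N[v_i]$ are the forward segments. Reverse the ordering for the other direction.
\end{proof}

Universal vertices will be kept apart. Suppose $|V \setminus U| \geq 3$. A circular ordering of $V \setminus U$ is \emph{valid} if it is a round ordering of $G-U$ that, unless $U=\emptyset$, has a break.

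\begin{lemma}\label{lem:valid}
Removing $U$ from a round ordering of $G$ gives a valid ordering. Inserting $U$ at a break of a valid ordering gives a round ordering of $G$. In particular, $G$ is PCA if and only if it has a valid ordering.
\end{lemma}

\begin{proof}
Roundness survives the removal of vertices. Suppose $u \in U$ was removed from the gap $ab$. If $y$ were a common non-neighbor of $a$ and $b$, then $N[y]$ would contain $u$ and $y$ but neither $a$ nor $b$, and it would not be a range. So $ab$ is a break.

Conversely, let $v_iv_{i+1}$ be a break of a round ordering of $G-U$. The two intervals of non-neighbors are disjoint, so $l(i)+k \leq r(i+1)+1$. Thus the cliques $[v_{l(i)},v_i]$ and $[v_{i+1},v_{r(i+1)}]$ cover $V \setminus U$. This gives the condition of roundness for the edges that meet $U$. For the other edges, a clique remains a clique when $U$ is added to it.
\end{proof}

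\section{The data structure}
\label{sec:data structure}

\subsection{Paths and fingerprints}

We regard linear orderings as paths, whose edges are the gaps. A \emph{splice} inserts or removes an edge or an isolated vertex in a family of disjoint paths. Each path is stored in a balanced tree that supports splitting, joining and reversal~\cite{Tarjan}, and a cycle is stored as a path plus one edge. Then $O(\log n)$ time suffices to make a splice, to find the ends of a path or the rank of a vertex, to compute the sum, minimum or maximum of some weights over a subpath, and to run a binary search with a constant-time predicate.

Fix a uniformly random permutation $\pi$ of $\{1,\ldots,n\}$, and call $\pi(v)$ the \emph{priority} of $v$. Let $\Lambda$ be the least power of two greater than $2n+1$. The \emph{string} $s_v$ of a vertex $v$ has length $\Lambda-1$. It has ones at the positions $1+\pi(w)$ for $w \in N[v]$ and at the position $n+1+v$, and zeros elsewhere. So the strings are distinct and they all begin with $0$. We identify each vertex $w$ with the position $1+\pi(w)$.

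Every position receives an independent random weight in $\{1,\ldots,n^{\gamma}\}$, for a large constant $\gamma$. The \emph{fingerprint} $h(X)$ of a set $X$ of positions is the sum of its weights. For every $v$ we keep $|N[v]|$ and $h(N[v])$, and we keep in a dictionary the fingerprint of the ones of $s_v$ in each dyadic interval that contains some. An elementary update changes $O(\log n)$ of these values. Adjacency is tested in $O(1)$ time. The fingerprint of a prefix of a string, and the first position where two strings differ, are found in $O(\log n)$ time.

Until the proof of Theorem~\ref{thm:main} we assume that there are no collisions: whenever the algorithm finds two signed sums of fingerprints to be equal, the corresponding sums of indicator vectors are equal.

\subsection{Tries}

The \emph{trie} of a set $C \subseteq V$ is the compacted binary trie of its strings. Its leaves are the elements of $C$. The \emph{depth} $\delta(\alpha)$ of a node $\alpha$ is the length of the longest common prefix of the strings below it, and an internal node \emph{branches} at the position $\delta(\alpha)+1$. If this position is not a vertex, then all the leaves below $\alpha$ are twins.

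\begin{lemma}\label{lem:trie}
The trie of $C$ and a path $T(C)$ on $C$ can be maintained, with $O(\log n)$ time and $O(1)$ splices per insertion or removal in $C$, so that the leaves below each node form a subpath. If the leaves below a node have a monotone ordering, then their subpath is equivalent to it.
\end{lemma}

\begin{proof}
Every internal node has a \emph{representative} leaf below it, and distinct internal nodes have distinct representatives; a leaf represents itself. A new leaf represents the internal node created with it. When a leaf is removed, the representative of its parent takes over the higher node that the leaf represented, if there is one.

To locate a new string $s$ we use the search of z-fast tries~\cite{BBPV,BBV}, which we recall. The \emph{span} of a node $\alpha$ is the interval $(\delta(\alpha'),\delta(\alpha)]$, where $\alpha'$ is its parent; for the root it is $(0,\delta(\alpha)]$. The \emph{handle} of $\alpha$ is the prefix of its strings whose length is the number in the span divisible by the largest power of two. Handles are kept in a dictionary by length and fingerprint, and an update changes $O(1)$ of them. The nodes whose handles are prefixes of $s$ form a path from the root. Let $\delta^*$ be the depth of the last one, or $0$ if there is none.

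We find $\delta^*$ bit by bit. Suppose we know a multiple $t$ of $2^{i+1}$ with $t \leq \delta^*<t+2^{i+1}$ and, if $t>0$, the node $\alpha$ of that path whose span contains $t$. Put $t'=t+2^i$. Then $t' \leq \delta^*$ if and only if $t'$ is in the span of $\alpha$ or the prefix of $s$ of length $t'$ is a handle. Indeed, a later span on the path that contains $t'$ lies strictly between $t$ and $t+2^{i+1}$, so its handle has length $t'$. Each test takes $O(1)$ time, because $(t,t']$ is dyadic. The string $s$ leaves the trie in the span of the last node found or of one of its children (of the root, if $\delta^*=0$). Two comparisons with representatives give the exact position.

The path $T(C)$ obeys one rule for every internal node $\alpha$ that has a sibling $\beta$: the child of $\alpha$ that lies next to $\beta$ is the one that agrees with the representative of $\beta$ at the position where $\alpha$ branches. Reversing the subpath of $\alpha$ repairs this rule and affects no other. An update changes the data of $O(1)$ rules, so $O(1)$ reversals suffice. The subpath of a node is found through a second copy of $T(C)$ in which each node is delimited by two brackets.

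We prove the last assertion by induction. Let $\rho$ be a monotone ordering of the leaves below a node, which we may assume to branch at a vertex. Its children $\alpha$ and $\beta$ hold a prefix and a suffix of $\rho$, and their subpaths are equivalent to these. If the leaves below $\alpha$ are twins, then the direction of their subpath is irrelevant. Otherwise $\alpha$ branches at a vertex $w$. By monotonicity, all the leaves below $\beta$ agree at $w$ with the child of $\alpha$ that is next to them in $\rho$. So the rule gives the subpath of $\alpha$ the right direction, and the same holds for $\beta$.
\end{proof}

\section{Sorting the rows of a staircase}
\label{sec:sorter}

A \emph{system} consists of a set of vertices, called \emph{rows}, and a \emph{support} $P(x) \subseteq V$ for each row $x$. For $c \in V$, the \emph{column} $Q(c)$ is the set of rows $x$ with $c \in P(x)$. The set of rows with empty support is denoted by $Z$. A linear ordering of the rows is \emph{regular} if
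\begin{enumerate}[(i)]
 \item every column is a range,
 \item every column $Q(c')$ and every set $N[w]$ meets each column $Q(c)$ in a prefix or a suffix of $Q(c)$, and
 \item twin rows have the same support.
\end{enumerate}
A \emph{run} of a regular ordering is a maximal range of rows outside $Z$ in which consecutive rows have intersecting supports.

The goal of this section is to maintain a family of paths that are equivalent to the runs whenever a regular ordering exists. The time bounds have to hold also when it does not. A \emph{system operation} adds or removes a row with empty support, adds or removes one element of a support, or applies an elementary update to $G$. We assume that these operations do not depend on $\pi$.

\subsection{Cells and links}

Throughout this section vertices are compared by priority. The \emph{pivot} of a row $x \notin Z$ is the least element of $P(x)$. The rows with pivot $j$ form the \emph{cell} $C(j)$; we speak only of nonempty cells, and we name them by their pivots. The \emph{list} $\LL(c)$ is the set of cells that meet $Q(c)$. Let $\lambda$ be a large constant multiple of $\log n$.

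\begin{lemma}\label{lem:short lists}
If the system has a regular ordering, then all the lists have at most $\lambda$ elements, except with probability $2n(n+1)2^{-\lambda/2}$.
\end{lemma}

\begin{proof}
Fix $c$, and sort the columns that meet $Q(c)$ in a nonempty prefix by nonincreasing length of this prefix, independently of $\pi$. Such a column provides the pivot of a row of $Q(c)$ only if its priority is less than those of all the earlier ones. The $i$-th column has this property with probability $1/i$, independently of the others. So the number $X$ of columns that have it satisfies $\mathbb{E}[2^X] \leq \prod_{i \leq n}(1+1/i)=n+1$, and $\Pr[X>\lambda/2] \leq (n+1)2^{-\lambda/2}$. The same holds for suffixes, and a union bound over $c$ concludes.
\end{proof}

We keep the path $T(Z)$ and the path $T(C(j))$ of each cell. Algorithm~\ref{alg:links} defines how the latter are joined. Its size conditions serve only to bound the work on systems that have no regular ordering.

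\begin{algorithm}
\caption{Definition of the paths of the sorter.}\label{alg:links}
\textbf{Input:} a system, with its lists and the paths of its cells.

\textbf{Output:} a partition of the rows outside $Z$ into paths.
\begin{enumerate}
 \item Call $c$ a \emph{witness} for $\Pair{j}{i}$ if $|\LL(c)| \leq \lambda$, $j=\max \LL(c)$ and $i \in \LL(c) \setminus \{j\}$. Let $\DD(j)$ be the set of those $i$ for which $\Pair{j}{i}$ has a witness.
 \item If $1 \leq |\DD(j)| \leq 2\lambda$, let $p(j)=\max \DD(j)$. If moreover at most two cells $j'$ have $p(j')=p(j)$, let $q(j)$ be the maximum of $\DD(j) \setminus (\{p(j)\} \cup \DD(p(j)))$, when this set is nonempty.
 \item The pairs $\{j,p(j)\}$ and $\{j,q(j)\}$ are \emph{proposals}. A proposal is a \emph{link} if each of its two cells is in at most two proposals.
 \item For every cell $j$ with a link, take one link $\{j,i\}$ and a witness $c$ for it. If exactly one end of $T(C(j))$ is in $Q(c)$, attach the link to that end. Otherwise, take an end $y \in Q(c)$ of $T(C(i))$, and attach the link to the end of $T(C(j))$ that agrees with $y$ at the vertex where the root of the trie of $C(j)$ branches. If this is undefined, use either end. Attach the second link of $j$, if any, to the opposite end.\label{step:attach}
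 \item Join the paths of the cells along the links, leaving out one link of every cycle.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:links}
If $\rho$ is a regular ordering and all the lists have at most $\lambda$ elements, then the paths defined by Algorithm~\ref{alg:links} are equivalent to the runs of $\rho$.
\end{lemma}

\begin{proof}
For all $c$ and $j$, the set $Q(c) \setminus \bigcup_{i<j}Q(i)$ is a range, as it is obtained from a range by removing prefixes and suffixes. Taking $c=j$, every cell is a range, and it is monotone by (ii). Taking any $c$, the list $\LL(c)$ consists of consecutive cells whose names first increase and then decrease along $\rho$. We also need the following fact.

\smallskip
\noindent$(*)$ \emph{If $i<j$ are consecutive cells of $\LL(c)$, then every cell of $\LL(c)$ that lies beyond $i$, as seen from $j$, belongs to $\DD(i)$.}
\smallskip

\noindent Indeed, $Q(i) \cap Q(c)$ is a prefix or a suffix of $Q(c)$ that meets $C(i)$ and misses $C(j)$. So those cells belong to $\LL(i)$, and $\max \LL(i)=i$.

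The set $\DD(j)$ consists of some cells immediately to the left of $j$ and some immediately to its right. The cells on each side lie in a single list with maximum $j$, so their names decrease away from $j$, and $|\DD(j)| \leq 2\lambda$. Hence $p(j)$ is next to $j$, and no value of $p$ is taken more than twice. By $(*)$, the other cells of $\DD(j)$ on the side of $p(j)$ belong to $\DD(p(j))$. Those on the opposite side do not, because a list that contains one of them and $p(j)$ also contains $j>p(j)$. So $q(j)$ is the cell next to $j$ on the opposite side, if $\DD(j)$ has cells there. In short, the proposals are the pairs of consecutive cells $i<j$ with $i \in \DD(j)$, and they are all links.

Linked cells lie in the same run. Conversely, let $i<j$ be consecutive cells of a run, so that both belong to some list $\LL(c)$. If $j=\max \LL(c)$, then $i \in \DD(j)$. Otherwise the other cell $j'$ next to $j$ is in $\LL(c)$ and $j'>j$, and $(*)$ applied to $j<j'$ gives $i \in \DD(j)$ again.

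It remains to check Step~\ref{step:attach}. By Lemma~\ref{lem:trie}, the path of each cell is equivalent to its range in $\rho$, and by (iii) permuting twins does not affect the tests. The range $Q(c)$ contains the ends of $C(j)$ and $C(i)$ that face each other. This settles the case in which it contains only one end of $C(j)$. Otherwise $C(j) \subseteq Q(c)$. If the rows of $C(j)$ are twins, then either end will do. If not, the root branches at a vertex $w$ on which the two ends of $C(j)$ differ. Since $N[w]$ meets $Q(c)$ in a prefix or a suffix, $y$ agrees at $w$ with the end that faces $C(i)$.
\end{proof}

\subsection{The impact of an operation}

We store the nonzero counters $|Q(c) \cap C(j)|$, the supports, the lists, the witnesses of each pair, the preimages of $p$, and the proposals at each cell.

Suppose one counter changes by one. Then one list $\LL(c)$ changes by at most one element. So $c$ starts or ceases to be a witness for $O(\lambda)$ pairs $\Pair{j}{i}$, with at most two values of $j$. Only these two cells can change their $\DD$ or their $p$. The value of $q$ has to be recomputed for them, for their preimages under $p$, and for the cells that share their old or new value of $p$. A preimage set needs attention only if it has at most two elements before or after the change. So $O(1)$ values are recomputed, each in $O(\lambda)$ time, and $O(1)$ proposals and links change.

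When all the counters are up to date, we detach the cells whose rows, witnesses or links have changed, together with the cells linked to them, and we attach them again by Step~\ref{step:attach}. A link that was left out joins the two end cells of a path, so it is found and retried when this path is cut. As each cell has at most two links, the total cost is $O(\log n)$ time and $O(1)$ splices per changed counter and per changed row.

An update of $G$ changes no counters. Its at most two rows are taken out of their tries before their strings change, and are put back afterwards. Adding $c$ to $P(x)$, or removing it, changes one counter unless the pivot of $x$ changes. In that case $x$ moves to another trie, and $O(|P(x) \cup \{c\}|)$ counters change. But this happens only if $c$ is the least element of $P(x) \cup \{c\}$, which has probability $1/|P(x) \cup \{c\}|$. We have proved the following.

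\begin{lemma}\label{lem:sorter}
On any system, the sorter processes each operation in $O(\log n)$ expected time and with $O(1)$ expected splices.
\end{lemma}

\section{Verification of round orderings}
\label{sec:verifier}

The verifier is given $G$ and a family $\Pi$ of disjoint paths that cover $V$. An \emph{operation} inserts or removes an edge of $G$, a gap of $\Pi$, or a vertex that is isolated in both. It \emph{touches} the one or two vertices involved. A \emph{test} is allowed when some path of $\Pi$ has vertex set $V \setminus U$ and $|V \setminus U| \geq 3$. It asks whether this path, closed into a cycle, is a valid ordering. The closing gap is inserted for the test and removed before the next operation, and these two changes count as operations too.

\subsection{Certificates}

Each gap $ab$ has two \emph{flags}, one for $\Pair{a}{b}$ and one for $\Pair{b}{a}$. They are \emph{right} if exactly those pairs that are drops are flagged. The \emph{segments of $\Pi$} are defined as in Section~\ref{sec:preliminaries}, on each component of $\Pi$, with flagged pairs in place of drops. They are kept in a dictionary by fingerprint. An operation, or a change of a flag, alters $O(1)$ segments, which are found in $O(\log n)$ time by looking for the nearest flags.

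A gap is either \emph{pending} or \emph{certified}. A certified gap $ab$ has right flags, and it \emph{holds} those of the sets $N[a] \setminus N[b]$ and $N[b] \setminus N[a]$ that are nonempty. We maintain the following invariant.
\begin{quote}
No set is held more times than it occurs as a segment of $\Pi$.
\end{quote}
In particular, each vertex lies in at most two held sets. To \emph{revoke} a certified gap is to make it pending, without altering its flags. New gaps are pending. Before each operation we revoke the gaps that contain a touched vertex or hold a set that contains one. When a set loses an occurrence as a segment, we revoke its holders. Algorithm~\ref{alg:attempt} tries to certify a pending gap.

\begin{algorithm}
\caption{Attempt to certify a gap.}\label{alg:attempt}
\textbf{Input:} a pending gap $ab$.

\textbf{Output:} either $ab$ is certified, or the attempt fails.
\begin{enumerate}
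 \item If $N[a]=N[b]$, then clear both flags, certify $ab$, and halt.
 \item Find the first position $y$ where $s_a$ and $s_b$ differ. Exchange $a$ and $b$ if needed, so that $y \in N[a] \setminus N[b]$.
 \item Take the component of $\Pi$ that contains $y$, opened at $ab$ if it is a cycle. Run a binary search on each side of $y$, testing membership in $N[a] \setminus N[b]$, to find the ends of a subpath $I \ni y$.\label{step:search}
 \item Let $\eta=h(I)+h(N[b])-h(N[a])$. Flag $\Pair{a}{b}$, and flag $\Pair{b}{a}$ if and only if $\eta \neq 0$.\label{step:flags}
 \item Let $J=\emptyset$ if $\eta=0$, and otherwise let $J$ be a segment with fingerprint $\eta$. Fail if there is no such $J$, if $I$ is not a segment, or if $I \cap J \neq \emptyset$.\label{step:lookup}
 \item If one of the nonempty sets among $I,J$ is held as many times as it occurs, then revoke the holders of that set and fail. Otherwise, certify $ab$.\label{step:conflict}
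\end{enumerate}
\end{algorithm}

An attempt takes $O(\log n)$ time. In Step~\ref{step:search}, a cycle does contain the gap $ab$, because $b$ is not universal. If $N[a] \setminus N[b]$ is a subpath, then the search finds it, and Step~\ref{step:flags} sets the right flags. Whatever the search returns, if Step~\ref{step:lookup} is passed then $\mathbf{1}_{N[a]}-\mathbf{1}_{N[b]}=\mathbf{1}_I-\mathbf{1}_J$ with $I$ and $J$ disjoint. So $I=N[a] \setminus N[b]$ and $J=N[b] \setminus N[a]$, and the certificate is correct.

Attempts are organized in \emph{rounds}. A round starts by taking over the queue of all the gaps that are pending at that moment, and it attempts each of them once. Gaps that fail, are revoked or are created during the round wait for the next one. Starting a round is one \emph{move}, and so is each attempt. After every operation the verifier makes exactly $K=4800$ moves, so an operation takes $O(\log n)$ time. Initially $G$ is empty, and two empty rounds are run.

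\subsection{Catching up}

The queue can be very long. The next lemma shows that it is nevertheless empty whenever this matters. The idea is to look back from the moment in question: $s$ operations earlier, only $O(s)$ gaps could resist certification.

\begin{lemma}\label{lem:catching up}
If after some operation a cycle of $\Pi$ is a round ordering of $G-U$, then no gap is pending at the end of the next $K$ moves.
\end{lemma}

\begin{proof}
Let $t$ be the end of these moves. Let $u_i$ be the number of moves from the start of round $i$ until $t$, and let $m_i$ be the number of gaps pending at the end of round $i-1$. We claim that
\begin{equation}\label{eq:queue}
 m_{i+2} \leq 300s \quad \text{if round $i+1$ ends by time $t$,}
\end{equation}
where $s$ is the number of operations in the \emph{window} from the start of round $i$ until $t$. Note that $s \leq u_i/K$.

For a gap $ab$ that exists at time $t$, let $\Delta(ab)$ be the set $N[a] \mathbin{\triangle} N[b]$ at that time. It is empty if the gap is off the cycle, and each vertex lies in at most two of these sets. Call $ab$ \emph{clean} if no vertex of $\{a,b\} \cup \Delta(ab)$ is touched in the window. At most $2s$ vertices are touched, so at most $8s$ gaps of time $t$ are not clean. Call $ab$ \emph{good} if it is clean and so is every gap of time $t$ that contains a vertex of $\Delta(ab)$. All the other gaps that exist at some time in the window are \emph{bad}, where a gap that is removed and inserted again counts as a new one. There are at most $8s+4\cdot 8s+s=41s$ bad gaps.

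A clean gap exists throughout the window. Its two differences do not change, and they are subpaths throughout, because they are so at time $t$. When round $i$ starts, the gap is either certified or queued for an attempt. Hence all the clean gaps have right flags from the end of round $i$ on.

Let $X$ be a nonempty difference of a good gap. The number of occurrences of $X$ as a segment depends only on the gaps that meet $X$ and on their flags, and these gaps are clean. So, during round $i+1$, this number is constant and equal to the multiplicity of $X$ in Lemma~\ref{lem:segments}. This has three consequences for round $i+1$. A good gap can be revoked only in Step~\ref{step:conflict}. An attempt on a good gap can fail only in Step~\ref{step:conflict}. Finally, such a failure revokes a bad gap, because $X$ has enough occurrences for all the good gaps that need it.

In one round a gap is attempted at most once and revoked at most once. So Step~\ref{step:conflict} fails at most $41s$ times on bad gaps and at most $41s$ times on good gaps. Each failure leaves at most three gaps pending. Thus $m_{i+2} \leq 41s+3\cdot 82s$, which proves~\eqref{eq:queue}.

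We now show by induction that round $i$ ends by time $t$, with $u_{i+1} \geq u_i/2$, whenever $u_i \geq 4$. This is clear for the two initial rounds. If it holds for rounds $i$ and $i+1$, then $m_{i+2} \leq u_i/16 \leq u_{i+2}/4$. So round $i+2$ takes at most $1+u_{i+2}/4 \leq u_{i+2}/2$ moves when $u_{i+2} \geq 4$. To conclude, let $i$ be the first round with $u_i<K$. Then $u_i \geq K/2$, so round $i+1$ ends by time $t$, and the window has no operations. By~\eqref{eq:queue}, no gap is pending from then until $t$.
\end{proof}

When a gap $ab$ with $N[a] \neq N[b]$ is certified, we record the number $|N[a] \cup N[b]|=|N[a]|+|J|$, and whether some other gap joins $I$ to $J$. These records stay correct until the gap is revoked, and we keep the certified gaps grouped by them. If no gap is pending, then the breaks of the cycle are the gaps whose recorded number is $|V|$, and the second record tells which of them are tight.

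A test is answered positively if no gap is pending, all the breaks are tight, and either $U=\emptyset$ or there is a break. By Lemmas \ref{lem:criterion}~and~\ref{lem:catching up}, a valid ordering passes. Conversely, if no gap is pending, then each vertex $y$ belongs to $N[a] \mathbin{\triangle} N[b]$ for at most two gaps $ab$. That is, membership in $N[y]$ changes at most twice around the cycle, so every closed neighborhood of $G-U$ is a range. By Lemma~\ref{lem:criterion}, an ordering that passes is valid.

\begin{lemma}\label{lem:verifier}
The verifier answers every test correctly, and it spends $O(\log n)$ time on each operation and each test.
\end{lemma}

\section{Fully dynamic recognition of proper circular-arc graphs}
\label{sec:recognition}

The recognition algorithm runs three sorters and a constant number of verifiers, each with its own copy of $G$. It suffices to process elementary updates, since a vertex of degree $d$ is inserted or removed with $d+1$ of them.

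\subsection{Proper interval graphs}
\label{subsec:pig}

The first system has all the vertices as rows, with $P(x)=N[x]$. We concatenate the paths of its sorter in any order. When some of them change, we cut them out of the concatenation and append their replacements. We add three new isolated vertices at the end, both to the path and to the graph, and we give the result to a verifier.

If $G$ has a straight ordering, then its matrix of closed neighborhoods is a staircase. So the ordering is regular, and its runs are the components of $G$. If the lists are short, then the concatenation is straight by Lemma~\ref{lem:links}, and the test succeeds. Conversely, a round ordering cut at an isolated vertex is straight. Thus the test tells whether $G$ is PIG, at a cost of $O(\log n)$ per update.

\subsection{The reference vertex}

A round ordering splits into two staircases, one inside and one outside the neighborhood of any vertex $z$. We choose $z$ at random so that this splitting is cheap to maintain.

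Let $M=\sum_{v \in V}|N[v]|$. We keep a uniformly random pair $\Pair{z}{z'}$ among the $M$ pairs with $z' \in N[z]$. A newly created pair replaces the current one with probability one over the new number of pairs, and we sample again when the current pair disappears. Fix also a uniformly random multiple $\theta$ of $n^{-2}$ in $[2,3]$. A vertex $v$ is \emph{heavy} if $|N[v]|>\theta\sqrt{M}$, and \emph{light} otherwise. The vertices are kept sorted by degree, which reveals $|U|$ and the vertices that change status. In a PCA graph $N[v]$ is covered by two cliques, so $|N[v]|^2 \leq 2M$ and all the vertices are light.

Let $S=N[z]$. If $z$ is light, we maintain two systems:
\begin{itemize}
 \item the \emph{outer} system, whose rows are the light vertices outside $S$, with $P(x)=N[x]$;
 \item the \emph{inner} system, whose rows are the vertices of $S$, with $P(x)=S \setminus N[x]$.
\end{itemize}
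If $z$ is heavy, both are empty. Their total size is $O(M)$. When the random pair changes, or $z$ changes status, we build them again from scratch with $O(M)$ operations.

\begin{lemma}\label{lem:reference}
An elementary update causes a rebuild with probability $O(1/M)$, and it causes $O(1)$ expected operations on the two systems.
\end{lemma}

\begin{proof}
A vertex $v$ changes status only if $\theta$ lies between the old and the new value of $|N[v]|/\sqrt{M}$. This requires $|N[v]|=\Theta(\sqrt{M})$, which holds for $O(\sqrt{M})$ vertices. The probability is $O(1/\sqrt{M})$ for a vertex involved in the update, and $O(1/M)$ for any other. So $O(1/\sqrt{M})$ vertices change status in expectation, and each costs $O(\sqrt{M})$ operations on the outer system.

The pair changes with probability $O(1/M)$. Since $z$ is independent of $\theta$ and $\Pr[z=v]=|N[v]|/M$, the estimates above show that $z$ changes status with probability $O(1/M)$ as well.

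The probability that $z$ is a light end of the updated edge is $O(1/\sqrt{M})$. In this case the other end enters or leaves $S$. This affects one row and one column of the inner system and at most one row of the outer one, for $O(\sqrt{M})$ operations. Apart from these events, an update causes $O(1)$ operations.
\end{proof}

\subsection{The candidate orderings}

From now on $Z$ and $P(x)$ refer to the inner system. The \emph{mate} of a path of the inner sorter is the path that contains the pivot of its end with the smaller name. Two distinct paths form a \emph{couple} if each is the mate of the other, and they can be directed so that their first vertices are nonadjacent and their last vertices are nonadjacent. We direct them in this way, list the couples $\Pair{X_1}{Y_1},\Pair{X_2}{Y_2},\ldots$ in any order, and keep the paths $A=X_1X_2\cdots$ and $B=Y_1Y_2\cdots$. A couple appears or disappears, or needs new directions, only when one of its paths is spliced or has a support changed. So $A$ and $B$ are maintained at a constant overhead. A couple is \emph{anchored} if one of its vertices $x$ has a non-neighbor outside $S$, that is, if $|N[x]|+|P(x)|<|V|$. Such a vertex is found by a minimum query on $A$ and $B$.

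\begin{algorithm}
\caption{Construction of the candidates.}\label{alg:candidates}
\textbf{Input:} the paths $A$, $B$ and $T(Z)$, and the paths of the outer sorter.

\textbf{Output:} a constant number of paths, called \emph{candidates}.
\begin{enumerate}
 \item Do the following twice: if $A$ and $B$ contain an anchored couple, cut it out and close the two holes. The at most four paths removed, and the remainders $A'$ and $B'$, are \emph{pieces}.\label{step:anchored}
 \item One path of the outer sorter, if it has any, is a piece.
 \item If the root of the trie of $Z$ branches at a vertex $w$, then cut $T(Z)$ between $Z \cap N[w]$ and $Z \setminus N[w]$, and at both ends of the class of twins of a vertex of maximum degree in $Z \cap N[w]$. The at most four parts of $T(Z)$ are pieces, except for a part made of universal vertices.\label{step:Z}
 \item Pad with empty pieces to get eleven. For each way of ordering and directing eleven pieces, output their concatenation.
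\end{enumerate}
\end{algorithm}

Algorithm~\ref{alg:candidates} is run after each update, and it is undone before the next one. It takes $O(\log n)$ time and $O(1)$ splices. In particular, twins are consecutive in $T(Z)$, so the ends of a class are found by binary search.

\begin{lemma}\label{lem:candidates}
Suppose $G$ is PCA but not PIG. Then $|V \setminus U| \geq 3$, and the inner and outer systems have regular orderings. If their lists have at most $\lambda$ elements, then some candidate, closed into a cycle, is a valid ordering.
\end{lemma}

\begin{proof}
A graph with $|V \setminus U| \leq 2$ misses at most one edge, so it is PIG. Let $\sigma=v_0,\ldots,v_{k-1}$ be a round ordering of $G$ with $v_0=z$. Consecutive vertices are adjacent, since otherwise we could cut $\sigma$ into a straight ordering. Write $\sigma=z\,R\,W\,L$, where $R=v_1,\ldots,v_{r(0)}$ and $W=V \setminus S$. Both $L$ and $R$ are cliques. Permuting twins preserves validity, so we do not distinguish between equivalent paths.

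\emph{The outer system.} For $v_i \in W$ we have $0<l(i)$ and $r(i)<k$. So the matrix of closed neighborhoods with rows $W$ and columns $v_0,\ldots,v_{k-1}$ is a staircase. By Observation~\ref{obs:staircase}, $W$ is a regular ordering. It has at most one run, so it is a piece by Lemma~\ref{lem:links}.

\emph{The inner system.} Index $L$ by negative integers. For $v_i$ in $L\,z\,R$ we have $l(i) \leq 0 \leq r(i)$. By Observation~\ref{obs:round}, the non-adjacency matrix with rows $L\,z\,R$ and columns $v_0,\ldots,v_{k-1}$ is a staircase, so $L\,z\,R$ is regular. The complement of $G[S]$ has edges only between $L$ and $R$. Let $L_t \cup R_t$, for $1 \leq t \leq s$, be its components with more than one vertex. Two rows that share a column lie in the same run, so the runs are the sets $L_t$ and $R_t$. By Observation~\ref{obs:staircase}(ii), we can number them in the order in which they appear both in $L$ and in $R$, and the couples are the pairs $\{L_t,R_t\}$.

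A vertex of $Z \setminus U$ has non-neighbors, all of them in $W$. In the staircase, such a vertex of $R$ comes before $R_1$, and such a vertex of $L$ comes after $L_s$. So the valid ordering obtained by removing $U$ from $\sigma$ is
\[ \sigma'=Z'\,R_1\cdots R_s\,W\,L_1\cdots L_s, \qquad \text{where } Z'=Z \setminus U. \]
If a vertex of $R_t$ has a non-neighbor in $W$, then its range of non-neighbors contains the first vertex of $L$, and $t=1$. Likewise, if a vertex of $L_t$ has one, then $t=s$. Thus Step~\ref{step:anchored} removes all the anchored couples.

\emph{The set $Z$.} We show that Step~\ref{step:Z} divides $Z'$ into ranges of $\sigma'$. This is clear if all the vertices of $Z$ are twins. Otherwise the root branches at some $w \in W$. Along $Z'$, the sets of non-neighbors are growing prefixes of $W$ up to $z$, and shrinking suffixes of $W$ from $z$ on. Write $Z'=Z^-Z^0Z^+$, where $Z^0=Z \setminus N[w]$. The non-neighbors of $Z^-$ precede $w$ and those of $Z^+$ follow $w$. Hence both $Z^0$ and $Z^+\,U\,Z^-$ are monotone, and by Lemma~\ref{lem:trie} they are the subpaths of the two children of the root. The chosen class of twins is $U$ if $U \neq \emptyset$, and otherwise it is the last class of $Z^+$ or the first class of $Z^-$. In every case the cuts separate $Z^+$, $U$ and $Z^-$, as required.

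\emph{The remaining couples.} If every couple is anchored, then $\sigma'$ is a concatenation of the pieces and we are done. Otherwise the couples that are not anchored have consecutive indices $a,\ldots,b$. Rotate $\sigma'$ to write it as $XY$, with
\[ X=R_a\cdots R_b\,X_0, \qquad Y=L_a\cdots L_b\,Y_0, \]
where $X_0$ and $Y_0$ are concatenations of the pieces other than $A'$ and $B'$. The first vertices of $R_a$ and $L_a$ are nonadjacent, and they have no non-neighbors outside their couple. So each is the first non-neighbor of the other in the forward direction, and $X$ and $Y$ are cliques by Observation~\ref{obs:round}. The non-adjacency matrix of $X$ against $Y$ is then a staircase with no zero rows or columns. It is block diagonal, with blocks $R_t \times L_t$ for $a \leq t \leq b$, and $X_0 \times Y_0$.

Consider the candidate $A'X_0\,B'Y_0$. Its two halves $A'X_0$ and $B'Y_0$ are cliques. Their non-adjacency matrix is obtained by permuting the blocks $R_t \times L_t$, transposing some, and reversing rows or columns in some. If only one side of a block is reversed, then its four corners are ones by the definition of a couple, and so are all its entries. Hence the new matrix and its transpose are staircases with no zero rows or columns. This is condition (b) of Lemma~\ref{lem:criterion}, so the candidate is a round ordering of $G-U$. A gap between its two halves is a break, so it is valid.
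\end{proof}

Let $\Pi_0$ be the family formed by $A$, $B$, $T(Z)$, the other paths of the inner and outer sorters, and all the remaining vertices as trivial paths. For each way of ordering and directing the pieces we run one verifier. Its family of paths is $\Pi_0$ as modified by the $O(1)$ splices that produce that candidate. So, from one update to the next, this family changes in only $O(1)$ more gaps than $\Pi_0$ does. We pass these changes to the verifier, removals first. We request a test if the candidate has $|V \setminus U| \geq 3$ vertices, none of them universal. When the two systems are rebuilt, so are these verifiers, with $O(M)$ operations. The graph is declared PCA if it is PIG or one of the tests succeeds.

\begin{theorem}\label{thm:main}
For every constant $c$ there is a randomized algorithm that, after $O(n)$ initialization time, maintains an arbitrary graph $G$ on a subset of $\{1,\ldots,n\}$, initially empty, with the following guarantees.
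\begin{enumerate}[(i)]
 \item Each insertion or removal of an edge takes $O(\log n)$ expected time, and each insertion or removal of a vertex of degree $d$ takes $O((d+1)\log n)$ expected time.
 \item After each update, the algorithm reports whether $G$ is PCA and whether $G$ is PIG.
 \item If $G$ is PCA, the algorithm holds a round ordering of $G$, which is straight if $G$ is PIG. It then takes $O(\log n)$ expected time to find the ends of the range $N[v]$ of a non-universal vertex, and to decide whether two vertices lie in the same component or in the same co-component.
\end{enumerate}
These guarantees hold on every fixed sequence of at most $n^c$ updates and queries, all the answers being correct with probability at least $1-n^{-c}$.
\end{theorem}

\begin{proof}
Suppose first that fingerprints do not collide. The operations on the three systems depend on the updates, on $z$ and on $\theta$, but not on $\pi$. So (i) follows from Lemmas \ref{lem:sorter}, \ref{lem:verifier} and~\ref{lem:reference}. Positive answers are correct by Lemmas \ref{lem:valid}~and~\ref{lem:verifier}. Negative answers are correct by Section~\ref{subsec:pig} and Lemma~\ref{lem:candidates}, unless a system with a regular ordering has a list longer than $\lambda$. By Lemma~\ref{lem:short lists}, for a suitable $\lambda=O(\log n)$ this happens after some update with probability at most $n^{-c}/2$.

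Consider (iii). The ordering is that of Section~\ref{subsec:pig}, or else a valid candidate with the part $U$ of $T(Z)$ placed at a break. A non-neighbor of $v$ is found by comparing $s_v$ with a string that we maintain for $V$. Two binary searches between $v$ and this non-neighbor give the ends of $N[v]$.

If $G$ is PIG, then its components are the paths of the first sorter. Its non-universal vertices form a single co-component, since two nontrivial ones would give an induced $C_4$. If $G$ is not PIG, then it is connected. Cut the valid ordering at its breaks into \emph{stretches}. Consecutive vertices of a stretch have a common non-neighbor, and no break has both of its vertices among the non-neighbors of a vertex. So a stretch lies in one co-component, and all its non-neighbors lie in one stretch. Hence the co-component of $v \notin U$ is the union of its stretch and the stretch of any of its non-neighbors. The ends of a stretch are found by maximum queries on the numbers recorded by the verifier.

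Finally, consider the ideal execution in which fingerprints are replaced by the integer vectors that they stand for. It does not depend on the weights, it makes $O(n^4)$ steps per elementary update in the worst case, and so it produces $n^{O(1)}$ vectors. Two distinct vectors get the same fingerprint with probability at most $n^{-\gamma}$. For a large enough $\gamma$, the real execution follows the ideal one except with probability $n^{-c-4}/2$. We stop the algorithm if it ever exceeds the worst-case number of steps of the ideal execution. Then collisions add only $O(1)$ to the expected time of an elementary update.
\end{proof}

\subsection{A matching lower bound}

We use the following result, stated for the cell-probe model with cells of $O(\log n)$ bits.

\begin{theorem}[\cite{PatrascuDemaine}]\label{thm:PD}
Any data structure that maintains a disjoint union of paths on $n$ vertices under edge insertions, edge removals and connectivity queries needs $\Omega(\log n)$ time for updates or for queries. This holds even with amortization and with Monte Carlo randomization of error probability $n^{-\Omega(1)}$.
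\end{theorem}

\begin{theorem}\label{thm:lower}
In the same model, the fully dynamic recognition of PCA graphs, and that of PIG graphs, needs $\Omega(\log n)$ time per edge update. This holds even for the restricted problem, in which an update that leaves the class is refused and the computation goes on.
\end{theorem}

\begin{proof}
Given a union of paths, add two isolated vertices $x$ and $y$, and pass all the updates to a recognition algorithm. We also store the at most two neighbors of each vertex. A connectivity query on $u$ and $v$ is trivial if they are equal or adjacent, or if one of them is isolated. Otherwise, try the at most four ways of keeping one edge at $u$ and one edge at $v$. For each of them remove the other edges at $u$ and $v$, insert $ux$ and $xv$, and then restore the graph.

The insertion of $xv$ closes a cycle in some trial if and only if $u$ and $v$ are connected. In that case the graph contains a chordless cycle of length at least four and the isolated vertex $y$, so it is neither PCA nor PIG. All the other graphs that arise are unions of paths, which are PIG. Thus a query costs $O(1)$ edge updates, and Theorem~\ref{thm:PD} applies.
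\end{proof}

\section{Further remarks}
\label{sec:remarks}

By Theorems \ref{thm:main}~and~\ref{thm:lower}, the randomized cost of an edge update is $\Theta(\log n)$ for both PCA and PIG graphs, whether or not the graph may leave the class. We made no effort to reduce the constants. The number of candidates in particular is enormous, because we try every arrangement of the pieces instead of working out the right one.

The sequence of updates was assumed to be fixed in advance. An adversary who sees only the yes/no answers gains nothing by adapting, since until the first error it behaves as it would against an exact algorithm. The orderings, on the other hand, reveal information about $\pi$, and we claim nothing against an adversary who inspects them.

Two questions are left open. The first is whether the unrestricted problem can be solved deterministically in $O(\log n)$ time per edge. The verifier uses randomness only for fingerprints and dictionaries, but the sorter relies on it both to keep the lists short and to make changes of pivot rare. The second is whether a vertex of degree $d$ can be processed in $O(d+\log n)$ time, as in the restricted algorithms of~\cite{HSS,Soulignac}.

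\begin{thebibliography}{99}

\bibitem{Behnezhad}
S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, C.~Stein, and M.~Sudan. Fully dynamic maximal independent set with polylogarithmic update time. In \emph{Proc.\ FOCS}, 2019. arXiv:1909.03478.

\bibitem{BBPV}
D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Monotone minimal perfect hashing: searching a sorted table with $O(1)$ accesses. In \emph{Proc.\ SODA}, 2009.

\bibitem{BBV}
D.~Belazzougui, P.~Boldi, and S.~Vigna. Dynamic z-fast tries. In \emph{Proc.\ SPIRE}, 2010.

\bibitem{Broder}
A.~Z. Broder. On the resemblance and containment of documents. In \emph{Proc.\ Compression and Complexity of Sequences}, 1997.

\bibitem{Dalirrooyfard}
M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c. Pruned Pivot: correlation clustering algorithm for dynamic, parallel, and local computation models. arXiv:2402.15668, 2024.

\bibitem{DHH}
X.~Deng, P.~Hell, and J.~Huang. Linear-time representation algorithms for proper circular-arc graphs and proper interval graphs. \emph{SIAM J. Comput.}, 25(2):390--403, 1996.

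\bibitem{EppsteinEtAl}
D.~Eppstein, Z.~Galil, G.~F. Italiano, and T.~H. Spencer. Separator based sparsification I: planarity testing and minimum spanning trees. \emph{J. Comput. System Sci.}, 52(1):3--27, 1996.

\bibitem{HSS}
P.~Hell, R.~Shamir, and R.~Sharan. A fully dynamic algorithm for recognizing and representing proper interval graphs. \emph{SIAM J. Comput.}, 31(1):289--305, 2001.

\bibitem{HolmRotenberg}
J.~Holm and E.~Rotenberg. Fully-dynamic planarity testing in polylogarithmic time. In \emph{Proc.\ STOC}, 2020. arXiv:1911.03449.

\bibitem{Huang}
J.~Huang. On the structure of local tournaments. \emph{J. Combin. Theory Ser. B}, 63(2):200--221, 1995.

\bibitem{KarpRabin}
R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Develop.}, 31(2):249--260, 1987.

\bibitem{PatrascuDemaine}
M.~P\v{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM J. Comput.}, 35(4):932--963, 2006. arXiv:cs/0502041.

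\bibitem{Roberts}
F.~S. Roberts. Indifference graphs. In \emph{Proof Techniques in Graph Theory}, pages 139--146. Academic Press, 1969.

\bibitem{Soulignac}
F.~J. Soulignac. Fully dynamic recognition of proper circular-arc graphs. \emph{Algorithmica}, 71(4):904--968, 2015. arXiv:1111.3548.

\bibitem{SoulignacCertifying}
F.~J. Soulignac. A certifying and dynamic algorithm for the recognition of proper circular-arc graphs. arXiv:1509.05828, 2015.

\bibitem{Tarjan}
R.~E. Tarjan. \emph{Data Structures and Network Algorithms}. SIAM, 1983.

\bibitem{Tucker}
A.~Tucker. Matrix characterizations of circular-arc graphs. \emph{Pacific J. Math.}, 39:535--545, 1971.

\end{thebibliography}

\end{document}
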